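\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{{\mathbb R}^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cq{{\mathcal Q}}
\def\cs{{\mathcal S}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\lz{\lambda}
\def\one{{\mathbf 1}}
\newcommand{\at}{A^{s,\tau}_{p,q}}
\newcommand{\bt}{B^{s,\tau}_{p,q}}
\newcommand{\ft}{F^{s,\tau}_{p,q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pointwise Multipliers]{Pointwise Multipliers of Besov-type and Triebel--Lizorkin-type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in(1,\infty)$, $q\in[1,\infty]$, $\tau\in(0,1/p)$ and $D:=n(1-\tau p)$. We prove that the Triebel--Lizorkin-type space $\ft(\rn)$ has the same pointwise multipliers as $F^s_{p,q}(\rn)$ if and only if $D(1/p-1)<s<D/p$, and we determine its multipliers for every other $s$. The multipliers of the Besov-type spaces $\bt(\rn)$, $s\ne0$, are characterized by a discrete Hardy inequality. As an application we find, apart from its two endpoints, the interval of all $s$ for which the characteristic function of an arbitrary bounded measurable set is a multiplier in either scale. This application includes the classical case $\tau=0$.
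\end{abstract}

\subjclass[2020]{Primary 46E35; Secondary 42B35, 42C40}
\keywords{Pointwise multiplier, Besov-type space, Triebel--Lizorkin-type space, Morrey space, characteristic function, wavelets.}

\maketitle

\section{Introduction}

Besov-type and Triebel--Lizorkin-type spaces measure the smoothness of a function on each cube $P$ and compare the result with a fixed power $|P|^\tau$ of the volume. The simplest example is the Sobolev--Morrey space $F^{k,\tau}_{p,2}(\rn)$, where $k\in\nn$, $p\in(1,\infty)$ and $\tau\in[0,1/p)$. It consists of all $f$ with
\[
\sum_{|\alpha|\le k}\ \sup_{P\in\cq}\frac1{|P|^\tau}\left[\int_P|\partial^\alpha f(x)|^p\,dx\right]^{1/p}<\infty,
\]
where $\cq$ is the set of the dyadic cubes in $\rn$. This article is concerned with the functions $m$ for which $f\mapsto mf$ is bounded on such a space.

For $Q\in\cq$ let $\ell(Q)=2^{-j_Q}$ be its side length, and put $\cq^*:=\{Q\in\cq:\ \ell(Q)\le1\}$. Fix $\varphi_0\in\cs(\rn)$ whose Fourier transform equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge3/2$. For $j\in\nn$ let $\varphi_j:=2^{jn}\varphi_0(2^j\cdot)-2^{(j-1)n}\varphi_0(2^{j-1}\cdot)$.

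\begin{definition}\label{d1}
Let $s\in\rr$, $p\in[1,\infty)$, $q\in[1,\infty]$ and $\tau\in[0,1/p)$. The spaces $\bt=\bt(\rn)$ and $\ft=\ft(\rn)$ consist of the $f\in\cs'(\rn)$ for which, respectively,
\begin{align*}
\|f\|_{\bt}&:=\sup_{P\in\cq}|P|^{-\tau}\Big\|\big\{2^{js}\|\varphi_j*f\|_{L^p(P)}\big\}_{j\ge\max\{j_P,0\}}\Big\|_{\ell^q},\\
\|f\|_{\ft}&:=\sup_{P\in\cq}|P|^{-\tau}\Big\|\,\big\|\{2^{js}\varphi_j*f\}_{j\ge\max\{j_P,0\}}\big\|_{\ell^q}\Big\|_{L^p(P)}
\end{align*}
is finite. We write $\at$ for either of them.
\end{definition}

For $\tau=0$ these are the classical spaces $A^s_{p,q}$, and always $B^{s,\tau}_{p,p}=F^{s,\tau}_{p,p}$. The spaces $\ft$ are also known as Triebel--Lizorkin--Morrey spaces. General references are \cite{ysy,t14,HT}.

\begin{definition}\label{d2}
Let $X=\at$. The \emph{multiplier space} $M(X)$ consists of all $m\in L^1_{\rm loc}(\rn)$ such that
\[
\|m\|_{M(X)}:=\sup\{\|mf\|_X:\ f\in C_c^\infty(\rn),\ \|f\|_X\le1\}<\infty.
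\]
\end{definition}

Test functions need not be dense in $X$. Nevertheless, multiplication by $m\in M(X)$ has a canonical bounded extension to all of $X$; see Lemma \ref{basic}(iv).

The description of $M(A^s_{p,q})$ is a classical problem. For $s>n/p$ we mention Strichartz \cite{Str}, Peetre \cite{Pe} and Nguyen and Sickel \cite{NS}. For smaller $s$, where capacities enter, there are the works of Maz'ya and Shaposhnikova \cite{MS}, Netrusov \cite{Ne} and Sickel \cite{s99}. Extreme values of $p$ and $q$ were treated by Koch and Sickel \cite{KoS} and by Li et al.\ \cite{LSYY}. Conditions under which the characteristic function of a rough set is a multiplier were given by Gulisashvili \cite{Gu}, Frazier and Jawerth \cite[Section 13]{FJ}, Sickel \cite{s99b}, Triebel \cite{t03}, Ihnatsyeva and V\"ah\"akangas \cite{IV}, and Yuan, Sickel and Yang \cite{ysy24}.

Much less is known for $\tau>0$. Smooth multipliers are treated in \cite[Section 6.1]{ysy} and by Haroske and Triebel \cite[Section 4.2]{HT}, who raise the task of developing a theory comparable to the classical one. In their study of the Haar system, Yuan, Sickel and Yang \cite{ysy20} determined when the characteristic function of a cube belongs to $\bt$ and, up to one limiting case, when it defines a continuous functional on this space. For $n=1$, Sickel et al.\ \cite{SYYZ} found the optimal range of the Haar characterization and deduced that characteristic functions of intervals are multipliers in that range. Full descriptions of the multipliers are available for the related $Q$ spaces on the disc and the circle; see Pau and Pel\'aez \cite{PP} and Bao and Pau \cite{BP}.

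Our purpose is to answer the following two questions.
\begin{itemize}
\item What is $M(\at)$, and how does it depend on $\tau$?
\item For which $s$ does the characteristic function of a given set belong to it?
\end{itemize}

The results are stated in Section \ref{Main}, and Section \ref{s3} collects the tools. In Section \ref{s4} we reduce the multiplier property to an inequality for non-negative sequences. Section \ref{s5} contains the proofs of the descriptions of the multiplier spaces. Characteristic functions are treated in Section \ref{s6}.

We close with some conventions. The parameters are always as in Definition \ref{d1}, $p'$ is the exponent conjugate to $p$, and
\begin{equation}\label{Dbeta}
D:=n(1-\tau p)\in(0,n],\qquad \beta:=s-\frac Dp=s+n\tau-\frac np.
\end{equation}
We write $A\ls B$ if $A\le CB$ with $C$ independent of the functions, sequences and cubes involved, and $A\asymp B$ if $A\ls B\ls A$. Further, $\one_E$ is the characteristic function of $E$, $\|\cdot\|_p$ is the norm of $L^p(\rn)$, and $a_+:=\max\{a,0\}$. The concentric dilate of a cube $Q$ by the factor $\kappa$ is $\kappa Q$. The mean of $g$ over $Q$ is $\langle g\rangle_Q$, and $\mathbb E_jg:=\sum_{j_Q=j}\langle g\rangle_Q\one_Q$. Sums over cubes run over $\cq^*$ unless otherwise indicated.

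\section{Main results}\label{Main}

Our first result says that the multipliers do not depend on the Morrey parameter in a certain strip, and only there.

\begin{theorem}\label{strip}
Let $s\in\rr$, $p\in(1,\infty)$, $q\in[1,\infty]$ and $\tau\in(0,1/p)$. Then $M(\ft)=M(F^s_{p,q})$ if and only if
\begin{equation}\label{e-strip}
D\left(\frac1p-1\right)<s<\frac Dp.
\end{equation}
In this case the two norms are equivalent.
\end{theorem}

For instance, if $k<n(1/p-\tau)$, then the Sobolev--Morrey space $F^{k,\tau}_{p,2}$ has exactly the multipliers of the Sobolev space $W^k_p$, which are described in \cite{MS}.

To describe the multipliers themselves we use a sufficiently smooth real Daubechies wavelet system $\{\psi_{i,Q}\}$. Here $Q\in\cq^*$ and $i\in\{1,\dots,2^n-1\}$, and for $\ell(Q)=1$ the scaling function is included with $i=0$. We normalize by $\int\psi_{i,Q}^2=|Q|$ and put
\[
f_{i,Q}:=\frac{\langle f,\psi_{i,Q}\rangle}{|Q|},\qquad
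\lz_Q(f):=\sum_i|f_{i,Q}|,\qquad \lz(f):=\{\lz_Q(f)\}_{Q\in\cq^*}.
\]
For a sequence $c=\{c_Q\}_{Q\in\cq^*}$ and $P\in\cq$, let $c^P$ be obtained from $c$ by replacing $c_Q$ with $0$ whenever $Q\not\subset P$. Put
\[
c_{(j)}:=\sum_{j_Q=j}|c_Q|\one_Q,\qquad G^s_q(c):=\big\|\{2^{js}c_{(j)}\}_{j\ge0}\big\|_{\ell^q}.
\]
The sequence spaces corresponding to $\at$ are given by
\begin{gather*}
\|c\|_{b^s_{p,q}}:=\big\|\{2^{js}\|c_{(j)}\|_p\}_{j\ge0}\big\|_{\ell^q},\qquad
\|c\|_{f^s_{p,q}}:=\|G^s_q(c)\|_p,\\
\|c\|_{a^{s,\tau}_{p,q}}:=\sup_{P\in\cq}|P|^{-\tau}\|c^P\|_{a^s_{p,q}},\qquad a\in\{b,f\}.
\end{gather*}

We also need the dyadic form of the testing condition of Kerman and Sawyer \cite{KS}. Let $t>0$, $r\in(1,\infty)$ and $\Omega\in\cq\cup\{\rn\}$. For a measurable $G\ge0$ let $\sigma(Q):=\int_QG^r$ and
\[
[G]_{t,r,\Omega}:=\sup_{Q\in\cq^*,\,Q\subset\Omega}
\bigg\{\frac1{\sigma(Q)}\sum_{R\subset Q}|R|\big[\ell(R)^{t-n}\sigma(R)\big]^{r'}\bigg\}^{1/r'}.
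\]
This is understood to be $\infty$ if one of these $\sigma(Q)$ is infinite, and we agree that $0/0=0$. Finally, let $W$ be the set of all weights
\[
w=\sum_{S\in\cq}\theta_S|S|^{-\tau p}\one_S\qquad\text{with}\quad\theta_S\ge0,\quad\sum_{S\in\cq}\theta_S\le1.
\]

\begin{theorem}\label{explicit}
Let $s\ne0$, $p\in(1,\infty)$, $q\in[1,\infty]$ and $\tau\in(0,1/p)$. For $m\in L^1_{\rm loc}(\rn)$ write $\lz:=\lz(m)$. Then
\[
\|m\|_{M(\ft)}\asymp\|m\|_\infty+L(m),
\]
infinite values being allowed, where $L(m)$ is given as follows.
\begin{enumerate}
\item[{\rm(i)}] If $s>D/p$, then $L(m):=\sup_{P\in\cq^*}|P|^{-\tau}\|\lz^P\|_{f^s_{p,q}}$.
\item[{\rm(ii)}] If $s=D/p$, then $L(m):=\sup_{P\in\cq^*}(1+j_P)|P|^{-\tau}\|\lz^P\|_{f^s_{p,q}}$.
\item[{\rm(iii)}] If $0<s<D/p$, then $L(m):=[G^s_q(\lz)]_{s,p,\rn}$.
\item[{\rm(iv)}] If $-D/p'<s<0$, then $L(m):=[G^{-s}_{q'}(\lz)]_{-s,p',\rn}$.
\item[{\rm(v)}] If $s\le-D/p'$, then
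\[
L(m):=\sup_{P\in\cq}|P|^{-\tau}\inf_{w\in W}\big[G^{-s}_{q'}(\lz)/w^{1/p}\big]_{-s,p',P}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] Case (i) says that $m$ belongs to $\ft$ locally uniformly, in analogy with \cite{Str}. The logarithmic condition in case (ii) is the counterpart of those in \cite{PP,BP}.
\item[(ii)] The number $D(1/p-1)$ in \eqref{e-strip} also occurs in \cite{ysy20}. There $p<1$, and it is a threshold for the existence of the Haar coefficients.
\end{enumerate}
\end{remark}

Next we turn to results which include the Besov-type spaces with $p\ne q$. For a non-negative sequence $c$ and $\alpha\ge0$ put
\[
(H_\alpha c)_Q:=\sum_{R\supset Q}\left[\frac{\ell(Q)}{\ell(R)}\right]^\alpha c_R,\qquad
(H^*_\alpha c)_R:=\sum_{Q\subset R}\left[\frac{\ell(Q)}{\ell(R)}\right]^{n+\alpha}c_Q,
\]
and let $H:=H_0$ and $H^*:=H_0^*$. The operators $H_\alpha$ and $H_\alpha^*$ are adjoint to each other for the pairing $\langle b,c\rangle:=\sum_Q|Q|b_Qc_Q$. For a sequence space $Y$, the associate space $Y'$ is normed by $\|b\|_{Y'}:=\sup_{\|c\|_Y\le1}\langle|b|,|c|\rangle$. Products of sequences are taken termwise.

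\begin{theorem}\label{hardy}
Let $s\ne0$, $p\in[1,\infty)$, $q\in[1,\infty]$, $\tau\in[0,1/p)$ and $Y:=a^{s,\tau}_{p,q}$. Then, for $m\in L^1_{\rm loc}(\rn)$ and $\lz:=\lz(m)$,
\[
\|m\|_{M(\at)}\asymp\|m\|_\infty+\sup_{c\ge0,\ \|c\|_Y\le1}
\begin{cases}\|\lz\,Hc\|_Y&\text{if }s>0,\\ \|H^*(\lz c)\|_Y&\text{if }s<0.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{besov}
Let $p\in[1,\infty)$, $q\in[1,\infty]$ and $\tau\in(0,1/p)$.
\begin{enumerate}
\item[{\rm(i)}] Let $p\le q$. Then Theorem \ref{explicit}{\rm(i)} holds for $\bt$, with $b^s_{p,q}$ in place of $f^s_{p,q}$. If in addition $q<\infty$, then so does Theorem \ref{explicit}{\rm(ii)}.
\item[{\rm(ii)}] Let $s<-D/p'$ and let $m\in L^\infty(\rn)$ have compact support. Then $m\in M(\at)$ if and only if
\[
\sup_{P\in\cq^*}\ell(P)^{-n-\beta}\|\lz(m)^P\|_{(a^{s,\tau}_{p,q})'}<\infty.
\]
\item[{\rm(iii)}] If $p\ne q$ and $0<s<D/p$, then $M(B^s_{p,q})\subsetneq M(\bt)$.
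\end{enumerate}
\end{theorem}

By (iii), Theorem \ref{strip} does not extend to the Besov-type spaces with $p\ne q$.

Finally we consider characteristic functions. Let $E\subset\rn$ be measurable with $|E|>0$ and $|\rn\setminus E|>0$. Define $\gamma(E)$ as the supremum of all $\gamma\ge0$ for which there is a constant $C$ such that
\begin{equation}\label{gamma}
\int_{B(x,r)}|\one_E(y+h)-\one_E(y)|\,dy\le C\left(\frac{|h|}r\right)^\gamma r^n
\end{equation}
whenever $x,h\in\rn$ and $0<|h|\le r\le1$. We have $\gamma(E)\in[0,1]$, since \eqref{gamma} with $\gamma>1$ forces $\nabla\one_E=0$.

\begin{theorem}\label{sets}
Let $p\in[1,\infty)$, $q\in[1,\infty]$ and $\tau\in[0,1/p)$. Let $E$ be as above and, in case $D<\gamma(E)$, assume that $E$ is bounded. Put
\[
s_E:=\frac1p\min\{\gamma(E),D\}.
\]
\begin{enumerate}
\item[{\rm(i)}] If $s_E-\gamma(E)<s<s_E$, then $\one_E\in M(\at)$.
\item[{\rm(ii)}] If $\one_E\in M(\at)$, then $s_E-\gamma(E)\le s\le s_E$.
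\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] No openness, thickness or porosity is assumed. The interval always has length $\gamma(E)$, and the Morrey parameter only shifts it. For $\tau=0$ it is
\[
\gamma(E)\left(\frac1p-1\right)<s<\frac{\gamma(E)}p.
\]
\item[(ii)] For a cube, $\gamma(E)=1$. The interval is then $(\frac1p-1,\frac1p)$ if $\tau\le\frac{n-1}{np}$, and $(\frac np-n\tau-1,\frac np-n\tau)$ otherwise. Its endpoints are the two thresholds found for $p\ge1$ in \cite{ysy20}.
\end{enumerate}
\end{remark}

\begin{remark}
Theorems \ref{strip} and \ref{explicit} together cover every $s\in\rr$. For $s=0$, however, we only identify the multiplier space with $M(F^0_{p,q})$, and we do not describe the latter. For Besov-type spaces with $p\ne q$ and $s\neq 0$, outside the cases (i) and (ii) of Theorem \ref{besov}, our criterion remains the inequality of Theorem \ref{hardy}. The range $\min\{p,q\}<1$ is not treated.
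\end{remark}

\section{Sequence spaces and multipliers}\label{s3}

From now on we abbreviate
\[
X:=\at,\qquad X_0:=A^s_{p,q},\qquad Y:=a^{s,\tau}_{p,q},\qquad Y_0:=a^s_{p,q}.
\]
In each of $Y$, $Y_0$ and $Y'$, the norm of a sequence is the supremum of the norms of its finite sections. Hence $Y''=Y$, and inequalities for positive operators need to be checked only on finitely supported sequences. Taking $P=Q$ in the definition of $Y$ gives
\begin{equation}\label{point}
|c_Q|\le\ell(Q)^\beta\|c\|_Y,\qquad Q\in\cq^*.
\end{equation}

\subsection{Characterization by wavelets}

Fix an integer $N>|s|$. We take wavelets of class $C^{N_1}$, $N_1\ge2N$, such that the $\psi_{i,Q}$ with $i\ge1$ annihilate the polynomials of degree at most $N_1$. Let $\kappa\ge3$ be an odd integer such that $\psi_{i,Q}$ vanishes outside $\kappa Q$. Let $\Psi$ be the space of finite linear combinations of the $\psi_{i,Q}$. The next result is contained in \cite[Theorem 4.12]{lsuyy}; see also \cite[Section 2.1]{ysy24}.

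\begin{proposition}\label{wav}
Let $N_1$ be large enough in terms of $n,s,\tau,p,q$. Then $f\in\cs'(\rn)$ belongs to $X$ if and only if $f=\sum f_{i,Q}\psi_{i,Q}$ in $\cs'(\rn)$ with $\lz(f)\in Y$. Moreover, $\|f\|_X\asymp\|\lz(f)\|_Y$.
\end{proposition}

Whenever several spaces occur in one argument, $N_1$ is chosen large enough for all of them.

\subsection{Estimates for sequences}

Let $(\mathcal Nc)_Q$ be the sum of the $c_{Q'}$ over all $Q'\subset3Q$ with $\ell(Q')=\ell(Q)$. This operator is its own adjoint. We write $\widetilde c$ for $\mathcal N^kc$, where $k$ is a sufficiently large integer depending only on $\kappa$.

\begin{lemma}\label{ops}
The operator $\mathcal N$ is bounded on $Y$. The same holds for $H_\alpha$ if $\alpha>s$, and for $H^*_\alpha$ if $\alpha>-s$.
\end{lemma}

\begin{proof}
On $b^s_{p,q}$ this follows from the inequalities of Minkowski and Young. On $f^s_{p,q}$ it is a special case of the boundedness of almost diagonal matrices \cite[Theorem 3.3]{FJ}.

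Now let $c\ge0$, $\|c\|_Y\le1$ and $P\in\cq$. The sequences $(\mathcal Nc)^P$ and $(H^*_\alpha c)^P$ depend only on the $c_Q$ with $Q\subset3P$, which settles these two operators. If $Q\subset P$, then \eqref{point} and $\alpha>\beta$ give
\[
(H_\alpha c)_Q\le(H_\alpha c^P)_Q+C\left[\frac{\ell(Q)}{\ell(P)}\right]^\alpha\ell(P)^\beta,
\]
where the last term is needed only if $\ell(P)<1$. As a sequence indexed by $Q\subset P$, this term has $Y_0$-norm $\ls\ell(P)^{\beta-s+n/p}=|P|^\tau$.
\end{proof}

Let $Z=Z^\tau_p$ be the Morrey space with the norm $\sup_{P\in\cq}|P|^{-\tau}\|g\|_{L^p(P)}$. Its associate space $Z'$ is normed by $\sup_{\|g\|_Z\le1}\int|hg|$.

\begin{lemma}\label{morrey}
Let $p\in(1,\infty)$ and $Y=f^{s,\tau}_{p,q}$. Then
\begin{enumerate}
\item[{\rm(i)}] $\|c\|_Y\asymp\|G^s_q(c)\|_Z$;
\item[{\rm(ii)}] the map $\{g_j\}_{j\ge0}\mapsto\{\mathbb E_jg_j\}_{j\ge0}$ is bounded on $Z(\ell^q)$;
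\item[{\rm(iii)}] $\|b\|_{Y'}\asymp\|G^{-s}_{q'}(b)\|_{Z'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $P\in\cq$. By \eqref{point}, the levels $j<j_P$ contribute at most
\[
\sum_{j<j_P}2^{jD/p}\|c\|_Y\ls|P|^{\tau-1/p}\|c\|_Y
\]
to $G^s_q(c)$. This proves (i).

For $\tau=0$ and $q\in(1,\infty]$, (ii) follows from the Fefferman--Stein maximal inequality, and for $q=1$ it follows by duality. For $\tau>0$ we apply this to $\{g_j\one_P\}_{j\ge\max\{j_P,0\}}$. The levels $j<j_P$ are treated as in (i), because $|\mathbb E_jg_j|\le2^{jD/p}\|g_j\|_Z$.

In (iii), the estimate $\ls$ follows from (i) and H\"older's inequality. Conversely, let $b\ge0$ be finitely supported and let $g\ge0$ with $\|g\|_Z\le1$. Choose $g_j\ge0$ such that, pointwise,
\[
\|\{g_j\}\|_{\ell^q}\le g\qquad\text{and}\qquad G^{-s}_{q'}(b)\,g=\sum_j2^{-js}b_{(j)}g_j.
\]
Define $c\ge0$ by $c_{(j)}:=2^{-js}\mathbb E_jg_j$. Then $\int G^{-s}_{q'}(b)g=\langle b,c\rangle$, and $\|c\|_Y\ls1$ by (i) and (ii).
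\end{proof}

The next two lemmas are dyadic relatives of the Muckenhoupt--Wheeden inequality and of Adams' estimate for potentials of measures; cf.\ \cite{AH}.

\begin{lemma}\label{dom}
Let $t>0$ and let $c\ge0$ be finitely supported. Then there is a finitely supported $c'\ge0$ such that $Hc\le Hc'$ and, pointwise, $G^t_1(c')\ls G^t_\infty(c)$.
\end{lemma}

\begin{proof}
For $k\in\zz$ let $\mathcal R_k$ be the set of the maximal cubes $R$ with $c_R>2^k\ell(R)^t$. Put
\[
c'_R:=\frac{2\,\ell(R)^t}{1-2^{-t}}\sum_{\{k:\ R\in\mathcal R_k\}}2^k.
\]
Fix $Q$ and $k$. All cubes $S\supset Q$ with $2^k<\ell(S)^{-t}c_S\le2^{k+1}$ lie in one cube $R\in\mathcal R_k$, and the sum of these $c_S$ is at most $2^{k+1}\ell(R)^t/(1-2^{-t})$. Summation over $k$ gives $Hc\le Hc'$. Furthermore,
\[
G^t_1(c')\ls\sum_k2^k\one_{\{G^t_\infty(c)>2^k\}}\le2G^t_\infty(c).\qedhere
\]
\end{proof}

\begin{lemma}\label{adams}
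Let $s<-D/p'$. Let $b\ge0$ be supported on the cubes contained in a ball $B$, and suppose that $u:=H^*b$ satisfies $u_R\le\ell(R)^\beta$ for all $R\in\cq^*$. Then $\|u\|_Y\le C_B$.
\end{lemma}

\begin{proof}
For $P\in\cq^*$ and $j\ge j_P$ we have $\int_Pu_{(j)}\le|P|u_P\le\ell(P)^{n+\beta}$ and $u_{(j)}\le2^{-j\beta}$. Since $s-\beta/p'=(s+D/p')/p<0$, it follows that
\[
\|u^P\|_{Y_0}\le\sum_{j\ge j_P}2^{js}\|u_{(j)}\|_{L^p(P)}
\le\ell(P)^{(n+\beta)/p}\sum_{j\ge j_P}2^{j(s-\beta/p')}\ls|P|^\tau.
\]
For larger $P$ we add these estimates over the unit cubes meeting $B$.
\end{proof}

\subsection{Elementary properties of multipliers}

Let $m_\varepsilon$, $\varepsilon\in(0,1)$, denote the standard mollifications of $m$.

\begin{lemma}\label{basic}
Let $m\in L^1_{\rm loc}(\rn)$.
\begin{enumerate}
\item[{\rm(i)}] Both for $V=Y$ and for $V=Y'$,
\[
\|m\|_{M(X)}\asymp\sup\{\|\lz(mf)\|_V:\ f\in\Psi,\ \|\lz(f)\|_V\le1\}.
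\]
Also, $\|\lz(mf)\|_V\ls\|m\|_{M(X)}\|\lz(f)\|_V$ for $f\in C_c^\infty(\rn)$.
\item[{\rm(ii)}] $\|m\|_\infty\ls\|m\|_{M(X)}$, and $M(X)$ is a Banach space.
\item[{\rm(iii)}] $\|m\|_{M(X)}\asymp\sup_\varepsilon\|m_\varepsilon\|_{M(X)}$.
\item[{\rm(iv)}] If $m\in M(X)$ and $f\in X$, then $\sum f_{i,Q}\,m\psi_{i,Q}$ converges unconditionally in $\cs'(\rn)$ to an element of $X$ of norm $\ls\|m\|_{M(X)}\|f\|_X$. For $s>0$ it is the pointwise product $mf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translations are uniformly bounded on $X$. By Minkowski's inequality, $\|f_\varepsilon\|_X\ls\|f\|_X$ and $\|m_\varepsilon\|_{M(X)}\ls\|m\|_{M(X)}$. The quantity $\|\lz(\cdot)\|_V$ is lower semicontinuous under convergence in $L^1_{\rm loc}$. Together these facts give (iii).

A function in $\Psi$ is the uniform limit of its mollifications, and a function in $C_c^\infty(\rn)$ is the uniform limit of its wavelet partial sums. In both cases the supports stay bounded. By lower semicontinuity we obtain (i) for $V=Y$. For both choices of $V$, the supremum in (i) is comparable to
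\[
\sup\Big\{\Big|\int mfg\Big|:\ f,g\in\Psi,\ \|\lz(f)\|_Y\le1,\ \|\lz(g)\|_{Y'}\le1\Big\}.
\]
So (i) holds for $V=Y'$ as well.

Taking $f=\psi_{1,Q}$ in (i) gives $|Q|^{-1}|\int m\psi_{1,Q}^2|\ls\|m\|_{M(X)}$. Letting $Q$ shrink to a Lebesgue point, we get the estimate in (ii). Completeness follows from it and from lower semicontinuity.

Let $\phi\in\cs(\rn)$. Applying (i) to finite parts of the expansion of $f$, with suitable unimodular factors inserted, we find $\sum|f_{i,Q}\langle m\psi_{i,Q},\phi\rangle|<\infty$. The norm estimate in (iv) now follows from the Fatou property of $X$. For $s>0$ the expansion of $f$ converges in $L^p_{\rm loc}$, which gives the last assertion.
\end{proof}

The following localization argument is used for smooth multipliers in \cite{t14,HT}.

\begin{lemma}\label{loc}
If $-n/p'<s<D/p$, then $\|m\|_{M(X)}\ls\|m\|_{M(X_0)}$.
\end{lemma}

\begin{proof}
Let $f\in\Psi$ with $\|\lz(f)\|_Y\le1$, and let $P\in\cq$. The sequence $\lz(mf)^P$ depends only on the restriction of $f$ to $\kappa P$. Among the terms $f_{i,Q}\psi_{i,Q}$ with $\kappa Q\cap\kappa P\ne\emptyset$, let $f_1$ collect those with $\ell(Q)\le\ell(P)$ and $f_2$ the others. Then $\|f_1\|_{X_0}\ls|P|^\tau$, and $f_2=0$ unless $\ell(P)<1$.

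By \eqref{point} and $\beta<0$ we have $|\partial^\alpha f_2|\ls\ell(P)^{\beta-|\alpha|}$ for $|\alpha|\le N$. The same bounds hold for $\zeta f_2$, where $\zeta$ is a smooth cut-off function equal to $1$ on $\kappa P$ and supported in $2\kappa P$. Using the vanishing moments when $j\ge j_P$, we obtain
\[
\|\lz(\zeta f_2)_{(j)}\|_p\ls\ell(P)^{\beta+n/p}
\begin{cases}2^{-(j-j_P)N}&\text{if }j\ge j_P,\\ 2^{-(j_P-j)n/p'}&\text{if }j<j_P.\end{cases}
\]
Since $-n/p'<s<N$, this gives $\|\zeta f_2\|_{X_0}\ls\ell(P)^{\beta+n/p-s}=|P|^\tau$. By mollification, the multiplier inequality on $X_0$ applies to the continuous, compactly supported function $f_1+\zeta f_2$. Therefore
\[
\|\lz(mf)^P\|_{Y_0}\ls\|m(f_1+\zeta f_2)\|_{X_0}\ls\|m\|_{M(X_0)}|P|^\tau.\qedhere
\]
\end{proof}

\begin{lemma}\label{convex}
For fixed $m$, $\tau$, $p$ and $q$, the set of all $s$ with $m\in M(\at)$ is an interval.
\end{lemma}

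\begin{proof}
Let $s_0<s<s_1$, where $s_0$ and $s_1$ belong to this set. Let $T$ be the wavelet matrix of $f\mapsto mf$ and let $U_\theta$ multiply the coefficients of level $j$ by $e^{\mathrm{i}j\theta}$. The part of $T$ which raises the level by $l\in\zz$ is
\[
T_l=\frac1{2\pi}\int_0^{2\pi}e^{-\mathrm{i}l\theta}U_\theta TU_{-\theta}\,d\theta.
\]
Since the $U_\theta$ are isometries, the $T_l$ are uniformly bounded for the smoothness indices $s_0$ and $s_1$. Passing from $s_\nu$ to $s$ multiplies the norm of $T_l$ by $2^{l(s-s_\nu)}$. For the index $s$ this norm is therefore $\ls\min\{2^{l(s-s_0)},2^{l(s-s_1)}\}$, which is summable over $l$.
\end{proof}

\section{Proof of Theorem \ref{hardy}}\label{s4}

By Lemma \ref{basic}(ii) we may assume that $m\in L^\infty(\rn)$. Besides $\lz=\lz(m)$ we use the local oscillations
\[
o_Q=o_Q(m):=\inf_\pi\frac1{|Q|}\int_{\kappa Q}|m-\pi|.
\]
Here $\pi$ runs through the polynomials of degree less than $N$ if $\ell(Q)<1$, and $\pi=0$ if $\ell(Q)=1$. Clearly $\lz_Q\ls o_Q\ls\|m\|_\infty$.

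Let $V:=Y$ if $s>0$ and $V:=Y'$ if $s<0$. By Lemma \ref{ops} and duality,
\begin{equation}\label{reg}
\mathcal N,\ H^*\ \text{and}\ H_N\ \text{are bounded on }V.
\end{equation}
For a sequence $b\ge0$ put
\[
K(b):=\sup\{\|b\,Hc\|_V:\ c\ge0,\ \|c\|_V\le1\}.
\]
If $s<0$, then $K(b)$ equals the norm of $c\mapsto H^*(bc)$ on $Y$. Hence Theorem \ref{hardy} is contained in the following statement.

\begin{proposition}\label{red}
For $s\ne0$,
\[
\|m\|_{M(X)}\asymp\|m\|_\infty+K(\lz)\asymp\|m\|_\infty+K(o).
\]
\end{proposition}

\begin{proof}
{\bf Step 1)} We show that
\begin{equation}\label{olz}
K(o)\ls K(\lz)+\|m\|_\infty.
\end{equation}
On $\kappa Q$ the wavelet expansion of $m$ converges in $L^2$. If $\ell(Q)<1$, we subtract from each term of level at most $j_Q$ its Taylor polynomial of degree $N-1$ at the centre $x_Q$ of $Q$. All remaining terms are estimated directly in $L^1$. This gives
\begin{equation}\label{oest}
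o\ls\widetilde{H^*\lz}+H_N\widetilde\lz.
\end{equation}
For non-negative $b$ and $c$ we have
\begin{align*}
(\mathcal Nb)\,Hc&\le\mathcal N(b\,H\mathcal Nc),\\
(H^*b)\,Hc&\le H^*(b\,Hc),\\
(H_Nb)\,Hc&\le H_N(b\,Hc)+\big(\sup\nolimits_Qb_Q\big)H_Nc.
\end{align*}
The first inequality holds because the ancestors of two neighbouring cubes are neighbours or equal at each level. The second holds because $(Hc)_R\le(Hc)_Q$ for $Q\subset R$. For the third, write $(Hc)_Q=(Hc)_R+\sum_{Q\subset S\subsetneq R}c_S$ and use
\[
\sum_{R\supsetneq S}\left[\frac{\ell(Q)}{\ell(R)}\right]^N\le\left[\frac{\ell(Q)}{\ell(S)}\right]^N.
\]
By \eqref{reg}, each of $K(\mathcal Nb)$, $K(H^*b)$ and $K(H_Nb)$ is thus $\ls K(b)+\sup_Qb_Q$. With \eqref{oest} this proves \eqref{olz}.

{\bf Step 2)} We compute the coefficients of a product. Call $\eta_R$ a \emph{bump on $R$} if it vanishes outside $\kappa R$ and $|\partial^\alpha\eta_R|\ls\ell(R)^{-|\alpha|}$ for $|\alpha|\le N$. Let $g=\sum_Rc_R\eta_R$ be a finite sum of bumps with $c\ge0$, and put
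\[
g_Q:=\sum_{\ell(R)\ge\ell(Q)}c_R\eta_R(x_Q).
\]
We claim that
\begin{equation}\label{key}
\big|\lz_Q(mg)-\lz_Q|g_Q|\big|\ls o_Q(H_1\widetilde c)_Q+\|m\|_\infty\big(H_N\widetilde c+\widetilde{H^*c}\big)_Q.
\end{equation}

Only cubes $R$ with $\kappa R\cap\kappa Q\ne\emptyset$ matter. If $\ell(R)<\ell(Q)$, then $|(m\eta_R)_{i,Q}|\ls\|m\|_\infty|R|/|Q|$. Now let $\rho:=\ell(Q)/\ell(R)\le1$, and let $\pi$ attain the infimum defining $o_Q$. Then $|\pi|\ls\|m\|_\infty$ on $\kappa Q$. With $\eta:=\eta_R-\eta_R(x_Q)$ we have
\[
(m\eta_R)_{i,Q}-\eta_R(x_Q)m_{i,Q}
=\frac1{|Q|}\int(m-\pi)\eta\,\psi_{i,Q}+\frac1{|Q|}\int\pi\eta\,\psi_{i,Q}.
\]
The first term on the right has modulus $\ls\rho\,o_Q$. The second vanishes if $\ell(Q)=1$. Otherwise the moment conditions allow us to subtract from $\eta$ its Taylor polynomial of degree $N-1$, so this term has modulus $\ls\rho^N\|m\|_\infty$. Summation over $R$ and $i$ proves \eqref{key}.

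Observe that $|g_Q|\ls(H\widetilde c)_Q$. For $m\equiv1$ the numbers $\lz_Q$ and $o_Q$ vanish unless $\ell(Q)=1$. In this case \eqref{key} and \eqref{reg} yield
\begin{equation}\label{synth}
\|\lz(g)\|_V\ls\|c\|_V.
\end{equation}

{\bf Step 3)} Sufficiency. Every $f\in\Psi$ is a sum of bumps with $c=\lz(f)$. From \eqref{key}, \eqref{reg} and Lemma \ref{basic}(i) we conclude that
\[
\|m\|_{M(X)}\ls K(o)+\|m\|_\infty.
\]

{\bf Step 4)} Necessity. Let $m\in M(X)$ and let $c\ge0$ be finitely supported. Choose smooth bumps $\eta_R\ge\one_R$, so that $g_Q\ge(Hc)_Q$. For $\delta\in(0,1)$ we have $\rho\le\delta+\delta^{1-N}\rho^N$, and hence $H_1\le\delta H+\delta^{1-N}H_N$. Now \eqref{key}, \eqref{synth} and Lemma \ref{basic} give
\[
K(\lz)\le C\delta K(o)+C_\delta\|m\|_{M(X)}.
\]
If $K(o)<\infty$, we insert \eqref{olz} and take $\delta$ small to obtain $K(\lz)\ls\|m\|_{M(X)}$.

This applies to $m_\varepsilon$. Indeed, $o_Q(m_\varepsilon)\le C_\varepsilon\ell(Q)^N$, so that $o(m_\varepsilon)Hc\le C_\varepsilon H_Nc$. By Lemma \ref{basic}(iii) we therefore have $K(\lz(m_\varepsilon))\ls\|m\|_{M(X)}$, uniformly in $\varepsilon$. Since $\lz_Q(m_\varepsilon)\to\lz_Q(m)$ for every $Q$, the same bound holds for $K(\lz)$. This completes the proofs of Proposition \ref{red} and Theorem \ref{hardy}.
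\end{proof}

\section{Proofs of Theorems \ref{strip}, \ref{explicit} and \ref{besov}}\label{s5}

\subsection{Sufficiency of condition \eqref{e-strip}}\label{s5.1}

One inclusion is Lemma \ref{loc}. For the other we must derive an estimate with $\tau=0$ from an estimate with $\tau>0$. We do this by inserting the extremal functions of the former into the latter. The argument is an $L^p$ variant of the lemma of Krein and Lax on symmetrizable operators \cite{Lax}. It uses the extremal equations known from Boyd's power method \cite{Boyd}.

\begin{proposition}\label{krein}
Let $s\in\rr$, $p\in(1,\infty)$ and $\tau':=\tau p/p'$. Then, for $m\in L^\infty(\rn)$,
\[
\|m\|_{M(F^{-s}_{p',q'})}\asymp\|m\|_{M(F^s_{p,q})}
\ls\|m\|_{M(\ft)}^{1/p'}\,\|m\|_{M(F^{-s,\tau'}_{p',q'})}^{1/p}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1)} Let $\Gamma$ be a finite set of wavelet indices $(i,Q)$. For a function $f$ and a vector function $\mathbf u=\{u_{i,j}\}$ define
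\begin{align*}
\mathcal A_sf&:=\Big\{2^{js}\sum_{\{Q:\ (i,Q)\in\Gamma,\ j_Q=j\}}f_{i,Q}\one_Q\Big\}_{i,j},\\
\mathcal S_s\mathbf u&:=\sum_{(i,Q)\in\Gamma}\ell(Q)^s\langle u_{i,j_Q}\rangle_Q\,\psi_{i,Q},
\end{align*}
and let $T\mathbf u:=\mathcal A_s(m\,\mathcal S_s\mathbf u)$. Since $\int\mathcal A_sf\cdot\mathbf v=\int f\,\mathcal S_{-s}\mathbf v$, the transpose of $T$ is given by $T^*\mathbf v=\mathcal A_{-s}(m\,\mathcal S_{-s}\mathbf v)$.

Let $C_0$ be the norm of $T$ on $L^p(\ell^q)$, which is also the norm of $T^*$ on $L^{p'}(\ell^{q'})$. Let $C_1$ be the norm of $T$ on $Z^\tau_p(\ell^q)$, and $C_2$ that of $T^*$ on $Z^{\tau'}_{p'}(\ell^{q'})$. By Lemmas \ref{morrey} and \ref{basic}(i), uniformly in $\Gamma$,
\[
C_0\ls\|m\|_{M(F^s_{p,q})},\quad C_1\ls\|m\|_{M(\ft)},\quad C_2\ls\|m\|_{M(F^{-s,\tau'}_{p',q'})}.
\]
For $f\in\Psi$ and all large $\Gamma$ we have $\mathcal S_s\mathcal A_sf=f$. Hence $\sup_\Gamma C_0\asymp\|m\|_{M(F^s_{p,q})}$. The same argument for $T^*$ proves the first assertion. It remains to show that
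\begin{equation}\label{c012}
C_0\le C_1^{1/p'}C_2^{1/p}.
\end{equation}

{\bf Step 2)} We may assume $C_0>0$. There is a contractive projection $\Pi$ of $L^p(\ell^q)$ onto a finite-dimensional space of step functions such that $T=\Pi T\Pi$. It is given by a conditional expectation, followed by restriction to finitely many components and unit cubes. So there are compactly supported step functions $\mathbf u$ and $\mathbf v$ with
\[
\|\mathbf u\|_{L^p(\ell^q)}=\|\mathbf v\|_{L^{p'}(\ell^{q'})}=1,\qquad
\int T\mathbf u\cdot\mathbf v=\int\mathbf u\cdot T^*\mathbf v=C_0.
\]
For both integrals equality holds in H\"older's inequality. Consequently, almost everywhere,
\[
\|T\mathbf u\|_{\ell^q}^p=C_0^p\|\mathbf v\|_{\ell^{q'}}^{p'}\qquad\text{and}\qquad
\|T^*\mathbf v\|_{\ell^{q'}}^{p'}=C_0^{p'}\|\mathbf u\|_{\ell^q}^p.
\]
We integrate over $P$, divide by $|P|^{\tau p}=|P|^{\tau'p'}$ and take the supremum over $P\in\cq$. With the finite positive numbers
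\[
\mu:=\|\mathbf u\|^p_{Z^\tau_p(\ell^q)}\qquad\text{and}\qquad\nu:=\|\mathbf v\|^{p'}_{Z^{\tau'}_{p'}(\ell^{q'})},
\]
the result is $C_0^p\nu\le C_1^p\mu$ and $C_0^{p'}\mu\le C_2^{p'}\nu$. Multiplying these inequalities and using $p+p'=pp'$, we get \eqref{c012}.
\end{proof}

Now assume \eqref{e-strip}. The parameters $(s,\tau,p,q)$ and $(-s,\tau',p',q')$ have the same $D$, and Lemma \ref{loc} applies to both. In particular, $M(F^s_{p,q})\hookrightarrow M(\ft)$.

Conversely, let $m\in M(\ft)$. All derivatives of $m_\varepsilon$ are bounded, so $\|m_\varepsilon\|_{M(F^s_{p,q})}$ is finite \cite[2.8.2]{t83}. Proposition \ref{krein}, together with Lemma \ref{loc} for $(-s,\tau',p',q')$, gives
\[
\|m_\varepsilon\|_{M(F^s_{p,q})}\ls\|m_\varepsilon\|_{M(\ft)}^{1/p'}\|m_\varepsilon\|_{M(F^s_{p,q})}^{1/p}.
\]
We divide by the last factor and use Lemma \ref{basic}(iii). This yields $\|m\|_{M(F^s_{p,q})}\ls\|m\|_{M(\ft)}$ and proves the if-part of Theorem \ref{strip}.

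\subsection{Proof of Theorem \ref{explicit}}\label{s5.2}

Again we may assume that $m$ is bounded, and we use $K(\lz)$ from Section \ref{s4}.

{\bf Step 1)} Proof of (i) and (ii). We include the Besov-type spaces of Theorem \ref{besov}(i). Put $\omega_j:=1$ if $\beta>0$ and $\omega_j:=1+j$ if $\beta=0$, so that
\[
L:=L(m)=\sup_{P\in\cq^*}\omega_{j_P}|P|^{-\tau}\|\lz^P\|_{Y_0}.
\]
Fix $P\in\cq^*$. If $\beta>0$, let $c_R:=1$ for the unit cube $R\supset P$. If $\beta=0$, let $c_R:=1$ for all $R\in\cq^*$ containing $P$. All other entries are $0$. In both cases $\|c\|_Y\ls1$; in the second this uses $n/p-s=n\tau>0$. Since $(Hc)_Q=\omega_{j_P}$ for $Q\subset P$, we get $L\ls K(\lz)$.

Conversely, $\lz\,Hc=\sum_{k\ge0}\sum_{j_R=k}c_R\lz^R$ for any $c\ge0$. For fixed $k$ the cubes $R$ are disjoint. Using this, and $q\ge p$ in the $B$-case, we find
\[
\|\lz\,Hc\|_{Y_0}\le\sum_{k\ge0}\Big(\sum_{j_R=k}c_R^p\|\lz^R\|_{Y_0}^p\Big)^{1/p}
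\le L\sum_{k\ge0}\frac{2^{-k\beta}}{\omega_k}\,2^{ks}\|c_{(k)}\|_p.
\]
By H\"older's inequality the right-hand side is $\ls L\|c\|_{b^s_{p,q}}$ in the $B$-case and $\ls L\|c\|_{f^s_{p,p}}$ in the $F$-case. In the $F$-case we apply this to the sequence $c'$ of Lemma \ref{dom}. In both cases we arrive at $\|\lz\,Hc\|_{Y_0}\ls L\|c\|_{Y_0}$. Finally, for $P\in\cq$,
\[
(\lz\,Hc)^P=\lz\,H(c^P)+\Big(\sum_{R\supsetneq P}c_R\Big)\lz^P.
\]
The last sum is empty if $\ell(P)\ge1$, and otherwise it is $\ls\omega_{j_P}\|c\|_Y$ by \eqref{point}. Thus $K(\lz)\ls L$. This proves (i), (ii) and Theorem \ref{besov}(i).

{\bf Step 2)} Reduction to a weighted inequality. In this step $s=-t<0$, and $\tau=0$ is allowed. Let $G:=G^t_{q'}(\lz)$. For $P\in\cq$ and $g\ge0$ put
\[
\Phi_P(g):=\sum_{R\subset P}|R|\big[\ell(R)^t\langle Gg\rangle_R\big]^p.
\]
Let $L_0\in[0,\infty]$ be the best constant in
\begin{equation}\label{L0}
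\Phi_P(g)\le L_0^p\,|P|^{\tau p}\|g\|_Z^p,\qquad P\in\cq,\quad g\ge0.
\end{equation}
We claim that
\begin{equation}\label{scalar}
\|m\|_{M(\ft)}\asymp\|m\|_\infty+L_0.
\end{equation}

Let $b\ge0$ be finitely supported and put $\Sigma b:=\sum_Rb_R\one_R$. For each $j$ we have $\Sigma b=(Hb)_{(j)}+\sum_{k>j}b_{(k)}$. Since $t>0$ and $\lz_Q\ls\|m\|_\infty$, Young's inequality on $\ell^{q'}$ gives the pointwise estimates
\[
G^t_{q'}(\lz\,Hb)\le G\,\Sigma b\le G^t_{q'}(\lz\,Hb)+C\|m\|_\infty G^t_{q'}(b).
\]
By Proposition \ref{red} and Lemma \ref{morrey}(iii), therefore,
\[
\|m\|_{M(\ft)}\asymp\|m\|_\infty+\sup_b\frac{\|G\,\Sigma b\|_{Z'}}{\|G^t_{q'}(b)\|_{Z'}}.
\]
Now $Hb\le Hb'$ implies $\Sigma b\le\Sigma b'$. By Lemma \ref{dom}, the supremum changes at most by a constant factor if $q'$ in the denominator is replaced by $p'$. The denominator is then equivalent to the norm of $b$ in $(f^{s,\tau}_{p,p})'$. Because
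\[
\int(G\,\Sigma b)\,g=\sum_R|R|\,b_R\langle Gg\rangle_R,
\]
the supremum is comparable to $\sup_{\|g\|_Z\le1}\|\{\langle G|g|\rangle_R\}_R\|_{f^{s,\tau}_{p,p}}=L_0$. This proves \eqref{scalar}.

{\bf Step 3)} Proof of (iii) and (iv). We recall the dyadic Carleson embedding theorem; cf.\ \cite{Saw}. For a locally finite measure $\sigma$ and numbers $\alpha_R\ge0$, the best constant in
\[
\sum_R\alpha_R\Big[\frac1{\sigma(R)}\int_Rh\,d\sigma\Big]^p\le C\int h^p\,d\sigma,\qquad h\ge0,
\]
is comparable to $\sup_Q\sigma(Q)^{-1}\sum_{R\subset Q}\alpha_R$. The constants depend only on $p$, and cubes of measure zero are omitted.

Keep the notation of Step 2), and let $w\ge0$ be finite almost everywhere. We apply the theorem on $P$ with
\[
d\sigma=(G/w^{1/p})^{p'}dx,\qquad\alpha_R=|R|[\ell(R)^{t-n}\sigma(R)]^p,\qquad h\,d\sigma=Gg\,dx.
\]
It shows that
\begin{equation}\label{carl}
[G/w^{1/p}]_{t,p',P}^p\asymp\sup\Big\{\Phi_P(g):\ g\ge0,\ \int_Pg^pw\le1\Big\}.
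\end{equation}
If $\sigma(R)=\infty$ for some $R\subset P$, then both sides are infinite, as the single term of $\Phi_P$ belonging to $R$ shows.

With $w\equiv1$ and $\tau=0$, \eqref{scalar} and \eqref{carl} give
\[
\|m\|_{M(F^s_{p,q})}\asymp\|m\|_\infty+[G^{-s}_{q'}(\lz)]_{-s,p',\rn},\qquad s<0.
\]
By Section \ref{s5.1} this proves (iv). For (iii) we apply the same formula to $F^{-s}_{p',q'}$ and use the first assertion of Proposition \ref{krein} together with Section \ref{s5.1}.

{\bf Step 4)} Proof of (v). For $w\in W$ we have $\int g^pw\le\|g\|_Z^p$. Hence $L_0\ls L(m)$ by \eqref{carl}.

Conversely, let $L_0<\infty$ and fix $P\in\cq$. Let $\Theta$ be the set of all non-negative $\theta=\{\theta_S\}_{S\in\cq,\,S\subset P}$ with $\sum\theta_S\le1$, and let $w_\theta\in W$ be the associated weight. The set $\Theta$ is convex, and it is compact in the product topology. For bounded measurable $h\ge0$ vanishing outside $P$, put
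\[
F(h,\theta):=\Phi_P(h^{1/p})-L_0^p\,|P|^{\tau p}\int hw_\theta.
\]
This is finite by \eqref{L0}. It is concave in $h$, by the reverse Minkowski inequality for the exponent $1/p$. It is affine in $\theta$. It is also continuous in $\theta$, because
\[
|S|^{-\tau p}\int_Sh\le\|h\|_\infty|S|^{1-\tau p}\to0\qquad\text{as }|S|\to0.
\]
For a function with these properties, Fan's minimax theorem \cite{Fan} states that $\min_\theta\sup_hF=\sup_h\min_\theta F$. The right-hand side is at most $0$, by \eqref{L0} and the identity $\max_\theta\int hw_\theta=\|h^{1/p}\|_Z^p$. So there is a single $w\in W$ such that
\[
\Phi_P(g)\le L_0^p\,|P|^{\tau p}\int_Pg^pw
\]
for all bounded $g\ge0$, and hence for all $g\ge0$ by monotone convergence. Now \eqref{carl} gives $L(m)\ls L_0$. In view of \eqref{scalar}, the proof of Theorem \ref{explicit} is complete.

\subsection{Necessity of condition \eqref{e-strip}}

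Both multiplier spaces are Banach spaces embedded in $L^\infty(\rn)$. By the closed graph theorem it suffices to show that their norms are not equivalent.

{\bf Step 1)} Let $s\ge D/p$, that is, $\beta\ge0$. Take $m:=\psi_{1,Q}$ with $j_Q=J$. By Theorem \ref{explicit}, $\|m\|_{M(\ft)}\gs\omega_J2^{J\beta}$. Theorem \ref{hardy} and \eqref{point}, both applied to the classical space, give
\[
\|m\|_{M(F^s_{p,q})}\ls\sum_{k=0}^J2^{(J-k)(s-n/p)}=\sum_{l=0}^J2^{l(\beta-n\tau)}.
\]
Since $\tau>0$, the quotient of this sum by $\omega_J2^{J\beta}$ tends to $0$ as $J\to\infty$.

{\bf Step 2)} Let $s\le-D/p'$. Put $d:=n\tau p$ and $e:=(n+\beta)_+$. Because $n+\beta=d+s+D/p'$, we have $e\le d<n$, and $e=d$ exactly when $s=-D/p'$.

For integers $0\le J_0\le J$ we build families $\mathcal C_0,\dots,\mathcal C_J$ of cubes of the levels $0,\dots,J$. Start with $\mathcal C_0:=\{[0,1)^n\}$. At each level keep either all children of every cube or one child of every cube, in such a way that
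\[
\#\mathcal C_j=2^{n\lfloor\min\{j,J_0\}e/n\rfloor}.
\]
Writing $\one_{\mathcal C}$ for the indicator sequence of a family $\mathcal C$, define
\[
m:=2^{-J(e-n-\beta)}\sum_{Q\in\mathcal C_J}\psi_{1,Q},\qquad
c^0:=2^{-J\beta}\one_{\mathcal C_J},\qquad u:=H^*(\lz c^0).
\]
Then $\|m\|_\infty\ls1$. By \eqref{point}, $\lz c\le\lz c^0$ whenever $c\ge 0$ and $\|c\|_Y\le1$. Hence Theorem \ref{hardy} gives
\begin{equation}\label{two}
\|m\|_{M(\ft)}\ls1+\|u\|_Y,\qquad
\|m\|_{M(F^s_{p,q})}\gs\frac{\|u\|_{Y_0}}{\|c^0\|_{Y_0}}.
\end{equation}
We have $\|c^0\|_{Y_0}^p\asymp2^{J_0e-Jd}$. The sequence $u$ vanishes outside $\bigcup_j\mathcal C_j$, and for $R\in\mathcal C_j$,
\[
|R|u_R=2^{-Je}\frac{\#\mathcal C_J}{\#\mathcal C_j}\asymp\vartheta_j2^{-je},\qquad\text{where }\vartheta_j:=2^{-(J-\max\{j,J_0\})e}.
\]

{\bf Substep 2.1)} Let $s<-D/p'$ and take $J_0=J$. Then $u_R\ls\ell(R)^{e-n}\le\ell(R)^\beta$, so $\|u\|_Y\ls1$ by Lemma \ref{adams}. On the other hand $\|u\|_{Y_0}\ge u_{[0,1)^n}\asymp1$, while $\|c^0\|_{Y_0}\to0$ as $J\to\infty$. By \eqref{two} the norms are not equivalent.

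{\bf Substep 2.2)} Let $s=-D/p'$, so that $e=d$. For $k\in\nn$ take $J_0:=\lceil2^{kdp}\rceil$ and $J:=J_0+k$. Then
\[
\sum_{j=0}^{J_0}\vartheta_j^p\asymp\sum_{j=0}^J\vartheta_j^p\asymp1.
\]
For $R\in\mathcal C_j$ we have $2^{js}u_R\asymp\vartheta_j2^{jD/p}$, and the latter numbers increase geometrically with $j$. So for every $q$ and every $P\in\cq$,
\[
\|u^P\|_{Y_0}^p\asymp\sum_j\vartheta_j^p\,2^{-jd}\,\#\{R\in\mathcal C_j:\ R\subset P\}.
\]
The cardinality here is $\ls2^{(j-j_P)d}$, whence $\|u\|_Y\ls1$. The choice $P=[0,1)^n$ gives $\|u\|_{Y_0}\gs1$. Since $\|c^0\|^p_{Y_0}\asymp2^{-kd}\to0$ as $k\to\infty$, we conclude again by \eqref{two}. This completes the proof of Theorem \ref{strip}.

\subsection{Proof of Theorem \ref{besov}}

Part (i) was proved in Section \ref{s5.2}.

{\bf Step 1)} Proof of (ii). We have $|P|\,H^*(\lz c)_P=\langle\lz^P,c\rangle$. The stated condition therefore means that
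\[
H^*(\lz c)_P\le C\ell(P)^\beta\|c\|_Y\qquad\text{for all }c\ge0\text{ and }P\in\cq^*.
\]
It is necessary by Theorem \ref{hardy} and \eqref{point}. It is sufficient by Theorem \ref{hardy} and Lemma \ref{adams}.

{\bf Step 2)} Proof of (iii). The inclusion is Lemma \ref{loc}, and again it suffices to show that the norms are not equivalent. Let $J\in\nn$. For $k\in\{1,\dots,J\}$ put $(i_k,j_k):=(0,k)$ if $q<p$, and $(i_k,j_k):=(k,J)$ if $q>p$. Let $R_k$ be the dyadic cube of level $i_k$ with lower corner $(2^k,0,\dots,0)$, and define
\[
m_k:=2^{-(j_k-i_k)s}\sum_{Q\subset R_k,\ j_Q=j_k}\psi_{1,Q},\qquad m:=\sum_{k=1}^Jm_k.
\]
The sequence $c:=\sum_k\ell(R_k)^{s-n/p}\one_{\{R_k\}}$ satisfies
\[
\|c\|_{Y_0}=J^{1/\max\{p,q\}}\qquad\text{and}\qquad\|\lz(m)Hc\|_{Y_0}=J^{1/\min\{p,q\}}.
\]
Thus $\|m\|_{M(B^s_{p,q})}\to\infty$ as $J\to\infty$.

On the other hand, since $0<s<n/p$, every $c\ge0$ satisfies
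\begin{align*}
\|\lz(m_k)Hc\|_{Y_0}&\le2^{i_ks}\sum_j\|c_{(j)}\|_{L^p(R_k)}\\
&\le\sum_j2^{(i_k-j)s}2^{-(i_k-j)_+n/p}\|c\|_{Y_0}\ls\|c\|_{Y_0}.
\end{align*}
By Theorem \ref{hardy} and Lemma \ref{loc}, the $m_k$ are uniformly bounded in $M(\bt)$. Let $\|c\|_Y\le1$. A cube $P\in\cq^*$ meets at most one $R_k$, so $\|(\lz(m)Hc)^P\|_{Y_0}\ls|P|^\tau$. A larger cube $P$ meets at most $2+\log_2\ell(P)\ls|P|^\tau$ of the $R_k$, and each of them contributes $\ls1$ to this norm. Since also $\|m\|_\infty\ls1$, we obtain $\|m\|_{M(\bt)}\ls1$ uniformly in $J$. This proves Theorem \ref{besov}.

\section{Proof of Theorem \ref{sets}}\label{s6}

Let $m:=\one_E$ and $\gamma_0:=\gamma(E)$. Constants may now depend on $E$. We use the oscillations with $N=1$, so that Proposition \ref{red} is available for $0<|s|<1$. For $\ell(Q)<1$ we have
\[
|Q|\,o_Q=\min\{|\kappa Q\cap E|,\,|\kappa Q\setminus E|\}.
\]

{\bf Step 1)} Two descriptions of $\gamma_0$. First, \eqref{gamma} is equivalent to
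\begin{equation}\label{Ag}
\int_Ro_{(j)}\ls2^{-(j-j_R)\gamma}|R|,\qquad R\in\cq^*,\quad j\ge j_R.
\end{equation}
This follows by summing the elementary estimates
\[
\sup_{|h|\le\ell(Q)}\int_Q|m(\cdot+h)-m|\le2|Q|o_Q
\ls\frac1{|Q|}\int_{|h|\le C\ell(Q)}\int_{\kappa Q}|m(y+h)-m(y)|\,dy\,dh
\]
over the cubes $Q$ of one level $j\ge1$. Both conditions are trivial when the two scales involved are comparable.

Next let $\delta:=2^{-n-1}$ and $\mathcal B:=\{Q\in\cq^*:\ \ell(Q)<1,\ o_Q\ge\delta\}$. For $l\in\nn$ put
\[
n_l:=\max_{R\in\cq^*}\#\{Q\in\mathcal B:\ Q\subset R,\ j_Q=j_R+l\}.
\]
We claim that, for every $\varepsilon>0$,
\begin{equation}\label{count}
\begin{aligned}
&n_l\le C_\varepsilon2^{l(n-\gamma_0+\varepsilon)}&&\text{for all }l,\\
&n_l\ge2^{l(n-\gamma_0-\varepsilon)}&&\text{for infinitely many }l.
\end{aligned}
\end{equation}
The upper bound follows from \eqref{Ag}. For the lower bound we show that, if $\ell(Q)<1$,
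\begin{equation}\label{cover}
|Q|\,o_Q\ls\sum_{S\in\mathcal B,\ S\subset\kappa Q,\ j_S\ge j_Q}|S|.
\end{equation}
This is clear for $Q\in\mathcal B$. Otherwise we may assume, by symmetry, that $|Q|o_Q=|\kappa Q\cap E|<\delta|Q|$. For almost every $x\in\kappa Q\cap E$ there is a largest dyadic cube $S\ni x$ with $j_S\ge j_Q$ and $|S\cap E|\ge\delta|S|$. It satisfies $j_S>j_Q$, so maximality gives $|S\cap E|\le2^n\delta|S|=|S|/2$. Hence $S\in\mathcal B$, and \eqref{cover} follows.

If the lower bound in \eqref{count} failed, then summing \eqref{cover} would give
\[
\int_Ro_{(j_R+l)}\ls|R|\sum_{k\ge l}n_k2^{-kn}\ls2^{-l(\gamma_0+\varepsilon)}|R|.
\]
This contradicts the definition of $\gamma_0$.

{\bf Step 2)} Proof of (i). We may assume that $\gamma_0>0$.

{\bf Substep 2.1)} Let $r\in[1,\infty)$, $v\in[1,\infty]$ and $0<t<\gamma_0/r$. We show that $c\mapsto o\,Hc$ is bounded on $b^t_{r,v}$ and on $f^t_{r,v}$. Choose $\rho>r$ and $\gamma$ with $t\rho<\gamma<\gamma_0$. As $o$ is bounded, \eqref{Ag} gives
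\[
\|(o\,Hc)_{(j)}\|_r\ls\sum_{k\le j}2^{-(j-k)\gamma/r}\|c_{(k)}\|_r,
\]
which settles the case of $b^t_{r,v}$.

For $f^t_{r,v}$ we argue as for the Fefferman--Phong inequality \cite{Fe}. By \eqref{Ag},
\[
\|G^t_1(o^R)\|_\rho\ls\sum_{j\ge j_R}2^{jt}2^{-(j-j_R)\gamma/\rho}|R|^{1/\rho}\ls\ell(R)^{-t}|R|^{1/\rho}.
\]
Moreover $G^t_1(o\,Hc)=\sum_Rc_RG^t_1(o^R)$. Let $\mathcal M$ be the dyadic maximal operator, and let $\phi\ge0$ with $\|\phi\|_{r'}\le1$. Then
\begin{align*}
\int G^t_1(o\,Hc)\,\phi&\ls\sum_Rc_R\ell(R)^{-t}|R|\langle\phi^{\rho'}\rangle_R^{1/\rho'}\\
&\le\int G^t_1(c)\,[\mathcal M(\phi^{\rho'})]^{1/\rho'}\ls\|c\|_{f^t_{r,1}},
\end{align*}
because $\rho'<r'$. By Lemma \ref{dom} we even have $\|o\,Hc\|_{f^t_{r,1}}\ls\|c\|_{f^t_{r,\infty}}$, which covers every $v$.

{\bf Substep 2.2)} For $p>1$ the associate space of $a^s_{p,q}$ is $a^{-s}_{p',q'}$; see Lemma \ref{morrey}(iii) for $a=f$. So Substep 2.1) and Proposition \ref{red} show that $m\in M(A^s_{p,q})$ if $-\gamma_0/p'<s<\gamma_0/p$ and $s\ne0$. By Lemmas \ref{loc} and \ref{convex},
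\[
m\in M(\at)\qquad\text{for}\quad-\gamma_0/p'<s<s_E.
\]
If $D\ge\gamma_0$, this is assertion (i).

{\bf Substep 2.3)} Let $D<\gamma_0$, so that $E$ is bounded and $s_E=D/p$. The interval $(D/p-\gamma_0,-D/p')$ is non-empty and contained in $(-1,0)$. For $s$ in this interval choose $\gamma\in(-\beta,\gamma_0)$. If $c\ge0$ and $\|c\|_Y\le1$, then \eqref{point} and \eqref{Ag} give
\[
H^*(oc)_R\ls\sum_{j\ge j_R}2^{-j\beta}2^{-(j-j_R)\gamma}\ls\ell(R)^\beta.
\]
Since $E$ is bounded, Lemma \ref{adams} applies, and Proposition \ref{red} yields $m\in M(\at)$. Together with Substep 2.2) and Lemma \ref{convex}, this proves (i).

{\bf Step 3)} Proof of (ii). Suppose that $m\in M(\at)$ for some $s$ outside $[s_E-\gamma_0,s_E]$. This interval contains $0$ and is contained in $(-1,1]$.

{\bf Substep 3.1)} We reduce to $0<|s|<1$. The case $s>1$ is impossible, since it would give $\one_E\in W^{1}_{1,\rm loc}(\rn)$ and hence $\nabla\one_E=0$. Let $s'$ lie strictly between $0$ and $s$. The map $\mathcal Jc:=\{\ell(Q)^{s-s'}c_Q\}_Q$ is an isometry of $a^{s',\tau}_{p,q}$ onto $Y$, and
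\begin{align*}
\mathcal J(\lz\,Hc)&\le\lz\,H(\mathcal Jc)&&\text{if }s>0,\\
\mathcal JH^*(\lz c)&\le H^*(\lz\,\mathcal Jc)&&\text{if }s<0.
\end{align*}
By Theorem \ref{hardy}, $m\in M(A^{s',\tau}_{p,q})$. We may therefore assume $0<|s|<1$, with $s$ still outside $[s_E-\gamma_0,s_E]$.

{\bf Substep 3.2)} Let $\varepsilon>0$. By \eqref{count}, for arbitrarily large $l$ there are $R\in\cq^*$ and a family $\mathcal F\subset\mathcal B$ of at least $2^{l(n-\gamma_0-\varepsilon)}$ subcubes of $R$ of the level $j:=j_R+l$. In both scales, and for every $q$,
\[
\|\one_{\mathcal F}\|_Y=2^{j\beta}\sup_{P\subset R}\Big[2^{-(j-j_P)(n-D)}\#\{Q\in\mathcal F:\ Q\subset P\}\Big]^{1/p}
\]
and $\|\one_{\{R\}}\|_Y=2^{j_R\beta}$. The choices $P=R$ and $P\in\mathcal F$ show that the supremum is at least $2^{l(D-\gamma_0-\varepsilon)_+/p}$. By \eqref{count} it is at most $C_\varepsilon2^{l(D-\gamma_0+\varepsilon)_+/p}$. Since $\beta+(D-\gamma_0)_+/p=s-s_E$, we obtain
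\begin{equation}\label{ratio}
2^{l(s-s_E-\varepsilon)}\le\frac{\|\one_{\mathcal F}\|_Y}{\|\one_{\{R\}}\|_Y}\le C_\varepsilon2^{l(s-s_E+\varepsilon)}.
\end{equation}

By Proposition \ref{red}, $K(o)$ is finite. If $s>0$, we use $o\,H\one_{\{R\}}\ge\delta\one_{\mathcal F}$ and the first inequality in \eqref{ratio}. Letting $l\to\infty$ gives $s\le s_E+\varepsilon$. If $s<0$, we use
\[
H^*(o\one_{\mathcal F})\ge\delta\,2^{-l(\gamma_0+\varepsilon)}\one_{\{R\}}
\]
and the second inequality in \eqref{ratio}. This gives $s\ge s_E-\gamma_0-2\varepsilon$. As $\varepsilon$ is arbitrary, $s\in[s_E-\gamma_0,s_E]$ in both cases. This contradiction completes the proof of Theorem \ref{sets}.

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{BP} G. Bao and J. Pau, Boundary multipliers of a family of M\"obius invariant function spaces, Ann. Acad. Sci. Fenn. Math. 41 (2016), 199--220.

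\bibitem{Boyd} D. W. Boyd, The power method for $\ell^p$ norms, Linear Algebra Appl. 9 (1974), 95--101.

\bibitem{Fan} K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.

\bibitem{Fe} C. Fefferman, The uncertainty principle, Bull. Amer. Math. Soc. 9 (1983), 129--206.

\bibitem{FJ} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{Gu} A. B. Gulisashvili, Multipliers in Besov spaces, Zap. Nauchn. Sem. LOMI 135 (1984), 36--50.

\bibitem{HT} D. D. Haroske and H. Triebel, Morrey smoothness spaces: A new approach, Sci. China Math. 66 (2023); arXiv:2110.10609.

\bibitem{IV} L. Ihnatsyeva and A. V. V\"ah\"akangas, Hardy inequalities in Triebel--Lizorkin spaces II. Aikawa dimension, arXiv:1302.5295.

\bibitem{KS} R. Kerman and E. Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, Ann. Inst. Fourier 36 (1986), 207--228.

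\bibitem{KoS} H. Koch and W. Sickel, Pointwise multipliers of Besov spaces of smoothness zero and spaces of continuous functions, Rev. Mat. Iberoam. 18 (2002), 587--626.

\bibitem{Lax} P. D. Lax, Symmetrizable linear transformations, Comm. Pure Appl. Math. 7 (1954), 633--647.

\bibitem{LSYY} Y. Li, W. Sickel, D. Yang and W. Yuan, Characterizations of pointwise multipliers of Besov spaces in endpoint cases with an application to the duality principle, J. Funct. Anal. 286 (2024), 110198.

\bibitem{lsuyy} Y. Liang, D. Yang, W. Yuan, Y. Sawano and T. Ullrich, A new framework for generalized Besov-type and Triebel--Lizorkin-type spaces, Dissertationes Math. 489 (2013).

\bibitem{MS} V. G. Maz'ya and T. O. Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, Berlin, 2009.

\bibitem{Ne} Yu. V. Netrusov, Theorems on traces and multipliers for functions in Lizorkin--Triebel spaces, Zap. Nauchn. Sem. POMI 200 (1992), 132--138.

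\bibitem{NS} V. K. Nguyen and W. Sickel, On a problem of Jaak Peetre concerning pointwise multipliers of Besov spaces, Studia Math. 243 (2018), 207--231.

\bibitem{PP} J. Pau and J. \'A. Pel\'aez, Multipliers of M\"obius invariant $Q_s$ spaces, Math. Z. 261 (2009), 545--555.

\bibitem{Pe} J. Peetre, \emph{New Thoughts on Besov Spaces}, Duke University, Durham, 1976.

\bibitem{Saw} E. Sawyer, A characterization of a two-weight norm inequality for maximal operators, Studia Math. 75 (1982), 1--11.

\bibitem{s99} W. Sickel, On pointwise multipliers for $F^s_{p,q}(\rn)$ in case $\sigma_{p,q}<s<n/p$, Ann. Mat. Pura Appl. 176 (1999), 209--250.

\bibitem{s99b} W. Sickel, Pointwise multipliers of Lizorkin--Triebel spaces, in: The Maz'ya Anniversary Collection, Vol. 2, Birkh\"auser, Basel, 1999, 295--321.

\bibitem{SYYZ} W. Sickel, D. Yang, W. Yuan and Y. Zhao, Haar wavelet characterization of Besov-type spaces with optimal indices and its application to pointwise multipliers, Rev. Mat. Iberoam. 42 (2026), 1727--1782.

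\bibitem{Str} R. S. Strichartz, Multipliers on fractional Sobolev spaces, J. Math. Mech. 16 (1967), 1031--1060.

\bibitem{t83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{t03} H. Triebel, Non-smooth atoms and pointwise multipliers in function spaces, Ann. Mat. Pura Appl. 182 (2003), 457--486.

\bibitem{t14} H. Triebel, \emph{Hybrid Function Spaces, Heat and Navier--Stokes Equations}, European Mathematical Society, Z\"urich, 2014.

\bibitem{ysy} W. Yuan, W. Sickel and D. Yang, \emph{Morrey and Campanato Meet Besov, Lizorkin and Triebel}, Lecture Notes in Math. 2005, Springer, Berlin, 2010.

\bibitem{ysy20} W. Yuan, W. Sickel and D. Yang, The Haar system in Besov-type spaces, Studia Math. 253 (2020), 129--162.

\bibitem{ysy24} W. Yuan, W. Sickel and D. Yang, Regularity of characteristic functions in Besov-type and Triebel--Lizorkin-type spaces, arXiv:2411.19153.

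\end{thebibliography}

\end{document}
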